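\documentclass[a4paper]{amsproc}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sp}{\mathcal S^{\mathrm{prim}}}
\newcommand{\e}{\mathbf e}
\newcommand{\fe}{\mathfrak e}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Spin}{Spin}
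\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[One symmetry determines the Maass space]{One symmetry determines the Maass space for lifts to GL(2) over a division quaternion algebra and to $\OO(1,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wagh described the image of the Muto--Narita--Pitale lift by asking that the Fourier coefficients depend only on norm and divisibility, and satisfy two recurrence relations. We show that the recurrences can be discarded, and that it is enough for the primitive coefficients to be invariant under one rational isometry. Any isometry that does not preserve the lattice will do. The same holds for the theta lifts attached to maximal orders in all definite quaternion algebras over $\Q$, and to even unimodular lattices. We also prove that averaging the coefficients of an arbitrary cusp form over spheres gives, in mean square, the coefficients of its Petersson projection to the space of lifts.
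\end{abstract}

\maketitle

\section{Introduction}

The Saito--Kurokawa lifts were among the first cusp forms seen to violate the naive Ramanujan conjecture. They are recognized by linear relations between their Fourier coefficients, found by Maass \cite{Ma}. Equivalently, their primitive coefficients depend only on the discriminant \cite{Za}. The proofs go through Jacobi forms, which are not available on a group of rational rank one.

Muto, Narita and Pitale \cite{MNP} constructed a lift to such a group. Let $B$ be the definite quaternion algebra of discriminant two and $\cO$ the Hurwitz order. A Maass cusp form for $\GL_2(\cO)$ has Fourier coefficients $A(\beta)$ with $0\ne\beta\in(1+i)\cO$. Write $\beta=(1+i)^um\beta_0$, where $m>0$ is odd and $\beta_0$ lies in the set $\Sp$ of elements of $(1+i)\cO$ divisible by no rational prime in $\cO$. Let $f$ be a Maass cusp form for $\Gamma_0(2)$ with coefficients $c(N)$ and Atkin--Lehner eigenvalue $\epsilon$. Its lift has coefficients
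\begin{equation}\label{mnp}
A(\beta)=|\beta|\sum_{t=0}^u\sum_{d\mid m}(-\epsilon)^t\,c\Big(-\frac{|\beta|^2}{2^{t+1}d^2}\Big).
\end{equation}
Wagh \cite{Wa} characterized, among cusp forms, the lifts of those $f$ which are also Hecke eigenforms at $2$. The condition is that $A(\beta)$ depend only on $(|\beta|,u,m)$ and satisfy one recurrence in $u$ and another in $m$.

We ask how little of this is needed in order to recognize a lift. A single symmetry of the primitive coefficients is enough.

\begin{thm}\label{A}
For a Maass cusp form $F$ for $\GL_2(\cO)$, the following are equivalent.
\begin{enumerate}
\item $F$ is a sum of lifts \eqref{mnp} of Atkin--Lehner eigenforms.
\item For $\beta\in\Sp$, the coefficient $A(\beta)$ depends only on $|\beta|$.
\item There is a $\Q$-linear isometry $\gamma$ of $B$ with $\gamma\cO\ne\cO$ such that $A(\gamma\beta)=A(\beta)$ whenever $\beta$ and $\gamma\beta$ both lie in $\Sp$.
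\end{enumerate}
\end{thm}

For example, $\gamma$ may be conjugation by $1+i+j$. Some restriction on $\gamma$ is necessary, since multiplication by a unit of $\cO$ preserves the coefficients of every form.

We prove this in a wider setting. Let $(L,q)$ be a positive definite even lattice of rank $n\ge4$, with dual $L'$, and put $W=L\otimes\Q$. We always assume:
\begin{itemize}
\item[(H)] For every prime $p$, the products $q(x)q(x')$, where $x,x'\in L\otimes\Z_p$ have unit norm, generate $\Z_p^\times$.
\end{itemize}
This holds for maximal orders in definite quaternion algebras and for even unimodular lattices, because these represent all local units. Let $\cM(L)$ be the space of Maass cusp forms of a fixed eigenvalue on hyperbolic $(n+1)$-space, for the group $\Gamma_L$ of Section 2. The \emph{Maass space} $\cM^*(L)$ is the subspace of theta lifts of vector-valued cusp forms, defined in Section 3. We call its elements \emph{lifts}.

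\begin{dfn}
Write $0\neq\lambda\in L'$ as $d\lambda_0$, with $d\ge1$ and $\lambda_0$ primitive in $L'$. The \emph{type} of $\lambda$ is $(q(\lambda),d,\lambda_0+L)$. If $F\in\cM(L)$ has Fourier coefficients $A_F(\lambda)$, then $A_F^{\av}(\lambda)$ denotes the average of $A_F$ over the vectors of the same type as $\lambda$.
\end{dfn}

The coefficients of a lift depend only on the type. For any $F\ne0$, the sum of $|A_F(\lambda)|^2$ over $q(\lambda)\le R$ grows like $R^{n/2}$. So the next theorem says that, outside the Maass space, each symmetry fails to the largest possible order.

\begin{thm}\label{B}
Suppose that $n\ge6$, or that $n=4$ and $\det L$ is a square. Let $\gamma$ be an isometry of $W$ with $\gamma L\ne L$ which preserves $L\otimes\Z_p$ for all $p\mid\det L$. If $F\in\cM(L)$ is not a lift, then
\[
\liminf_{R\to\infty}\ R^{-n/2}\sum_{\substack{q(\lambda)\le R\\ \lambda,\ \gamma\lambda\ \text{primitive in }L'}}|A_F(\gamma\lambda)-A_F(\lambda)|^2>0 .
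\]
\end{thm}

The condition at $p\mid\det L$ is automatic for maximal orders and empty for unimodular lattices. Our last theorem computes the distance from any cusp form to the Maass space, using the expansion at one cusp.

\begin{thm}\label{C}
Let $n\ge4$, let $0\ne F\in\cM(L)$, and let $F^*$ be the orthogonal projection of $F$ to $\cM^*(L)$. Then $\sum_{q(\lambda)\le R}|A_F^{\av}(\lambda)-A_{F^*}(\lambda)|^2=o(R^{n/2})$, and
\[
\lim_{R\to\infty}\frac{\sum_{q(\lambda)\le R}|A_F(\lambda)-A_F^{\av}(\lambda)|^2}{\sum_{q(\lambda)\le R}|A_F(\lambda)|^2}=\frac{\|F-F^*\|^2}{\|F\|^2}.
\]
\end{thm}

\begin{cor}\label{D}
Let $n\ge 4$. A form $F\in\cM(L)$ is a lift if and only if, for primitive $\lambda$, the coefficient $A_F(\lambda)$ depends only on $q(\lambda)$ and $\lambda+L$.
\end{cor}

We do not treat $n\le 3$. We also do not prove Theorem \ref{B} for $n=5$, or for $n=4$ with non-square determinant.

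Explicit lifts for unimodular lattices were constructed by Li, Narita and Pitale \cite{LNP}, and their norms were computed in \cite{MaNP}. Narita, Pitale and Wagh \cite{NPW} constructed the lifts for maximal orders. Apart from \cite{Wa}, the closest converse theorem is that of Piatetski-Shapiro and Soudry \cite{PS}. They characterize theta lifts to orthogonal groups of rank one, at the level of representations, by an invariance property of the adelic Fourier coefficients. The second half of our proof of Proposition \ref{key} is a version of their theorem, which we prove in the form we need. What is new here is that one isometry suffices, and that the conclusion is quantitative.

The argument runs as follows. A form orthogonal to the lifts has vanishing periods over all rational hyperplanes. At a suitable prime, a local component either has the invariance property or has no vector with that property. We prove this dichotomy by the method of Howe's theory of rank \cite{Ho}. In the first case strong approximation spreads the invariance to all primes, the Maass relations follow, and Landau's theorem produces a non-zero period. In the second case we show that no symmetry survives. We do not use the Jacquet--Langlands correspondence for $\GL_4$, on which \cite{Wa} rests.

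Section 2 fixes notation and shows that the primitive coefficients carry a positive part of the mass. Section 3 treats the lift and the periods, and Section 4 the local components. Theorems \ref{B} and \ref{C} are proved in Section 5, and Theorem \ref{A} in Section 6.

\section{Basic Notation}

\subsection{The orthogonal group and hyperbolic space}
We write $(x,x')=q(x+x')-q(x)-q(x')$ and $\e(x)=e^{2\pi ix}$. A subscript $p$ denotes completion. A prime is \emph{good} if it does not divide $\det L=|L'/L|$. Unimodular lattices are understood to be even.

Let $V=\Q\oplus W\oplus\Q$, with $q(a,w,b)=q(w)+ab$, and let $G=\SO(V)$. This group contains $\SO(W)$ and the elements
\[
u(x)(a,w,b)=(a-(w,x)-bq(x),\,w+bx,\,b),\qquad t(c)(a,w,b)=(ca,w,b/c).
\]
Let $\iota_{c,w}$ be the product of the reflections in $(c,0,1)$ and in an anisotropic vector $w$ of $W$. It replaces the outer coordinates $(a,b)$ by $(-cb,-a/c)$, and
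\begin{equation}\label{trace}
\tr\big(\iota_{c,w}\,u(x)\big)=n-2+q(x)/c .
\end{equation}

The points $z(x,y)=u(x)t(y)(-1,0,1)$, with $x\in W\otimes\R$ and $y>0$, form a sheet $\HH$ of the hyperboloid $q=-1$. Its metric is $(q(dx)+dy^2)/y^2$. A superscript $+$ denotes the subgroup preserving $\HH$. Put $M=\Z\oplus L\oplus\Z$ and
\[
K_p=\{g\in G(\Q_p):(g-1)M_p'\subset M_p\},\qquad K=\prod_pK_p,\qquad \Gamma_L=G(\Q)^+\cap K .
\]

Let $\sn$ be the spinor norm. In dimension at least three it is surjective over $\Q_p$, and over $\Q$ it takes all positive values \cite{OM}. Strong approximation therefore gives
\begin{equation}\label{SA}
\SO(V_1)(\Af)=\SO(V_1)(\Q)^+K_1
\end{equation}
if $V_1$ is $V$ or the orthogonal complement of a vector of positive norm, and $K_1$ is an open subgroup whose spinor norms include $\hat\Z^\times$. The following lemma is a form of Eichler's criterion.

\begin{lem}\label{orbit}
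(a) For good $p$, the group $\SO(L_p)$ is transitive on the primitive vectors of $L_p$ of a given norm.

(b) The group $\Gamma_L$ is transitive on the primitive vectors of $M'$ with a given positive norm and a given class modulo $M$.
\end{lem}

\begin{proof}
Let $p$ be any prime and let $X=(a,w,b)$ be primitive in $M_p'$. If neither $a$ nor $b$ is a unit, then $(w,x)=1$ for some $x\in L_p$, and $u(x)$ makes $a$ a unit. By (H) there is $w_0\in L_p$ of unit norm, and $\iota_{1,w_0}\in K_p$. Using this element and $t(\Z_p^\times)$ we arrange that $b=1$. Then $u(L_p)$ moves $w$ to a fixed representative of its class, and $q(X)$ determines $a$. This proves the local form of (b). It also proves (a), since for good $p$ the lattice $L_p$ is the sum of a hyperbolic plane and a unimodular lattice.

For $X=(a,w,1)$, the lattice $u(w)L_p$ lies in $M_p\cap X^\perp$. Reflections in its vectors of unit norm act trivially on $M_p'/M_p$. By (H), the stabilizer of $X$ in $K_p$ has all units as spinor norms.

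Now let $X,X'$ be as in (b). Write $X'=kX=\gamma X$ with $k\in K$ and $\gamma\in G(\Q)^+$. By \eqref{SA}, $\gamma^{-1}k=\gamma_1k_1$, where $\gamma_1\in G(\Q)^+$ and $k_1\in K$ fix $X$. Then $\gamma\gamma_1\in\Gamma_L$ maps $X$ to $X'$.
\end{proof}

\subsection{Automorphic forms}
We fix an eigenvalue $n^2/4+r^2$. A cusp form with this eigenvalue, for a congruence subgroup of $G(\Q)^+$, has an expansion
\[
F(z(x,y))=\sum_{0\ne\lambda\in W}A_F(\lambda)\,y^{n/2}K_{ir}\big(4\pi\sqrt{q(\lambda)}\,y\big)\,\e((\lambda,x)).
\]
Those for $\Gamma_L$ form $\cM(L)$, and their coefficients are supported on $L'$. Let $\|F\|^2$ be the mean value of $|F|^2$. For a function $A$ on $W$ put $\cN_R(A)=R^{-n/2}\sum_{q(\lambda)\le R}|A(\lambda)|^2$. There are constants $C_0,c_0>0$, independent of $F$ and of the level, such that
\begin{equation}\label{RS}
\cN_R(A_F)\le C_0\|F\|_\infty^2,\qquad \lim_{R\to\infty}\cN_R(A_F)=c_0\|F\|^2 .
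\end{equation}
The first statement is Parseval's identity on horospheres, summed over dyadic ranges. The second is the Rankin--Selberg asymptotic. Its constant is independent of the level because the mean of $|F|^2$ on the horosphere of height $y$ tends to $\|F\|^2$ as $y\to0$.

Let $\cA$ be the space of functions $\Phi$ on $G(\Q)^+\backslash(\HH\times G(\Af))$ which are right invariant under an open subgroup, and for which each $\Phi(\cdot,g)$ is such a cusp form. It is an admissible unitary representation of $G(\Af)$, hence a direct sum of irreducible representations $\pi=\otimes'\pi_p$. Let $\cA^\circ$ be the subspace fixed by $t(\hat\Z^\times)$. By \eqref{SA}, the map $\Phi\mapsto\Phi(\cdot,1)$ is an isometry on $\cA^\circ$, and it identifies $\cA^K$ with $\cM(L)$.

Write $A_\Phi$ for the coefficients of $\Phi(\cdot,1)$. Let $\psi$ be the character of $\Af/\hat\Z$ with $\psi(a)=\e(-a)$ on $\Q$. For $x\in W\otimes\Af$, $\gamma\in\SO(W)(\Q)$ and $c\in\Q_{>0}$ we have
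\begin{equation}\label{rules}
\begin{gathered}
A_{u(x)\Phi}(\lambda)=\psi((\lambda,x))A_\Phi(\lambda),\qquad A_{\gamma\Phi}(\lambda)=A_\Phi(\gamma^{-1}\lambda),\\
A_{t(c)\Phi}(\lambda)=c^{-n/2}A_\Phi(c\lambda).
\end{gathered}
\end{equation}
For $\Omega\subset W_p$, let $E(\Omega)$ be the spectral projector of $u(W_p)$ for the characters $\psi((\lambda,\cdot))$ with $\lambda\in\Omega$. If $\Omega$ is compact and open, it acts on every smooth representation, and $A_{E(\Omega)\Phi}=1_\Omega A_\Phi$. If $\Omega$ is a lattice, it is the average over $u(\Omega')$, where $\Omega'$ is the dual lattice. For $g\in\SO(W_p)$ we have $gE(\Omega)=E(g\Omega)g$, and $t(c)E(\Omega)=E(c^{-1}\Omega)t(c)$.

\subsection{Hecke operators and primitive coefficients}
By strong approximation, a vector of $\cA$ fixed by $\Spin(V_p)$ is constant on $\HH$, hence zero. The Howe--Moore theorem \cite{HoM} then says that the matrix coefficients of $G(\Q_p)$ on $\cA$ vanish at infinity. In particular,
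\begin{equation}\label{HM}
\text{an element $g\in G(\Q_p)$ with $\tr g\notin\Z_p$ has no eigenvector in $\cA$.}
\end{equation}

Let $p$ be odd and good, so that $G(\Q_p)$ has rank at least two. Oh's theorem \cite[Theorem 1.1]{Oh} applies to every unitary representation without $\Spin(V_p)$-fixed vectors. It bounds the spherical matrix coefficients by a product of Harish-Chandra functions of $\mathrm{PGL}_2$, one for each root in a strongly orthogonal system. For the roots $\varepsilon_1\pm\varepsilon_2$ and $K_p$-fixed unit vectors $v,v'$, it gives
\begin{equation}\label{Oh}
|\langle t(p)v,v'\rangle|\le\Big(\frac{2\sqrt p}{p+1}\Big)^2\le\frac4p .
\end{equation}

Two unimodular $\Z_p$-lattices are \emph{neighbours} if their intersection has index $p$ in each. The neighbours of a lattice correspond to the isotropic lines in its reduction. The special orthogonal group is transitive on ordered pairs of neighbours. The lattice $L_p$ has $\nu_p=p^{n-2}(1+O(1/p))$ neighbours.

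For any good $p$, a $K_p$-fixed vector $v$ and $g\in\SO(W_p)$, we write $v[gL_p]=gv$. Let $T_p$ be the Hecke operator of $K_pt(p)K_p$, which is a sum over the neighbours of $M_p$. Sort the isotropic vectors $(a,w,b)$ modulo $p$ into three cases: $b\ne0$; $b=0$ and $w\ne0$; $b=0$ and $w=0$. Summing over the orbits of $u(L_p)$, we get
\begin{equation}\label{Tp}
T_pv=p^nE(L_p)t(p)v+p\sum_{L_1}E(L_p)v[L_1]+t(p)^{-1}v,
\end{equation}
where $L_1$ runs over the neighbours of $L_p$. The degree of $T_p$ is $\delta_p=p^n+p\nu_p+1$.

\begin{prop}\label{prim}
Let $S$ be a finite set of primes, and let $0\ne\Phi\in\cA^\circ$ be fixed by $K_p$ for all $p\notin S$. Put $\Lambda_p=pL_p'$, and let $\mathcal P$ be the set of $\lambda\in W$ lying in $L_p'\setminus\Lambda_p$ for all $p\notin S$. Then $\liminf_R\cN_R(1_{\mathcal P}A_\Phi)>0$.

This remains true if finitely many $\Lambda_p$ are replaced by sublattices of $L_p'$ whose duals contain a vector of non-integral norm.
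\end{prop}

\begin{proof}
Let $p$ be large. By \eqref{Oh}, $T_p$ has norm at most $4\delta_p/p$. Since $E(L_p)t(p)=t(p)E(\Lambda_p)$, formula \eqref{Tp} shows that $E(\Lambda_p)$ has norm $O(1/p)$ on $K_p$-fixed vectors. The forms $T_p\Phi$ all lie in one finite-dimensional space, on which the $L^2$ and sup norms are equivalent. So \eqref{Tp} also gives $\|E(\Lambda_p)\Phi\|_\infty\ll_\Phi1/p$.

For every $p\notin S$, the operator $1-E(\Lambda_p)$ is injective on $K_p$-fixed vectors. Indeed, a vector in its kernel is fixed by $\iota_{1,w_0}$ and by some $u(x)$ with $q(x)\notin\Z_p$, so it vanishes by \eqref{trace} and \eqref{HM}. Hence the norms of
\[
\Phi_Z=\prod_{p\le Z,\ p\notin S}(1-E(\Lambda_p))\,\Phi\in\cA^\circ
\]
are bounded below as $Z\to\infty$. For large $Z$ we have
\[
|A_{\Phi_Z}|^2\le1_{\mathcal P}|A_\Phi|^2+\sum_{p>Z}|A_{E(\Lambda_p)\Phi}|^2 .
\]
By \eqref{RS}, the lower limit in question is at least $c_0\|\Phi_Z\|^2-O(1/Z)$. This is positive for large $Z$.
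\end{proof}

\section{Lifting from vector-valued cusp forms to $\cM(L)$}

\subsection{The lift}
Let $\rho_L$ be the Weil representation on $\C[L'/L]=\C[M'/M]$, with basis $\fe_\mu$. Let $j\in\{0,1\}$, $k=n/2-j$ and $\tau=\tau_1+i\tau_2$. Put $\Delta_k=\tau_2^2(\partial_1^2+\partial_2^2)-ik\tau_2(\partial_1+i\partial_2)$. Let $S_k$ be the space of cusp forms of weight $k$ for $\rho_L$ with $4\Delta_kf=-(r^2+(k-1)^2)f$. They have expansions
\[
f(\tau)=\sum_{\mu}\sum_{m\ne0}c(\mu,m)\,\tau_2^{-k/2}\,W_{\operatorname{sgn}(m)k/2,\,ir/2}(4\pi|m|\tau_2)\,\e(m\tau_1)\,\fe_\mu .
\]
By \cite[Theorem 4.1]{Bo}, the $\Gamma_L$-invariant kernel
\[
\Theta_j(\tau,z)=\tau_2^{1/2+j}\sum_{X\in M'}(X,z)^j\,\e(q(X)\tau)\,e^{-\pi\tau_2(X,z)^2}\,\fe_X
\]
has weight $k$ for $\rho_L$. The lift of $f\in S_k$ is the Petersson product $F_f(z)=\langle f,\Theta_j(\cdot,z)\rangle$.

The following is a case of \cite[Theorem 7.1]{Bo}. Compare \cite{LNP,NPW}, where the input has weight zero.

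\begin{prop}\label{lift}
The function $F_f$ has eigenvalue $n^2/4+r^2$. For $0\ne\lambda\in L'$,
\begin{equation}\label{coef}
A_{F_f}(\lambda)=C\sqrt{q(\lambda)}\sum_{d\ge1,\ \lambda/d\in L'}d^{\,n/2-2}\,c\big(\lambda/d,\,q(\lambda)/d^2\big),
\end{equation}
where $C\ne0$ depends only on $n$ and $j$. It is a cusp form, except possibly when $j=0$ and $\Delta_kf=0$.
\end{prop}

\begin{proof}
Poisson summation in the first coordinate \cite[Theorem 5.2]{Bo} writes $\Theta_j$ as $\vartheta_0$ plus the Poincar\'e series of $\vartheta_1,\vartheta_2,\dots$, where
\[
\vartheta_d=y\,(idy)^je^{-\pi d^2y^2/\tau_2}\sum_{w\in L'}\e\big(q(w)\tau-d(w,x)\big)\fe_w .
\]
Differentiating $\vartheta_d$ shows that the Laplacian $\Delta$ of $\HH$ satisfies
\begin{equation}\label{lap}
\Delta\Theta_j=\big(4\Delta_k+(1+j)(1+j-n)\big)\Theta_j .
\end{equation}
This gives the eigenvalue. Formula \eqref{coef} follows by unfolding, from
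\[
\int_0^\infty\eta^{k/2-2}e^{-a\eta/2-b/\eta}\,W_{k/2,\,ir/2}(a\eta)\,d\eta=2a^{1/2}b^{(k-1)/2}K_{ir}(2\sqrt{ab})
\]
with $a=4\pi q(w)$ and $b=\pi d^2y^2$. Borcherds' decomposition holds at every cusp, and the constant term comes only from $\vartheta_0$. It is zero for $j=1$. For $j=0$ it is $y$ times the product of $f$ with a holomorphic theta series, which vanishes if $\Delta_kf\ne0$.
\end{proof}

We define $\cM^*(L)$ to be the space of cusp forms of the shape $F_{f_0}+F_{f_1}$, with $f_j\in S_{n/2-j}$. By \eqref{coef}, their coefficients depend only on the type.

\subsection{Periods}
For $X\in V$ with $q(X)>0$, let $\HH_X=\HH\cap X^\perp$. For a cusp form $F$ for $\Gamma$, let $P_0(F,X)$ and $P_1(F,X)$ be the integrals over $\Gamma_X\backslash\HH_X$ of $F$ and of its unit normal derivative in the direction of $X$. We call $F$ \emph{period-free} if all of these vanish. This does not depend on $\Gamma$, and it is preserved by $G(\Q)^+$.

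Let $\cA_0\subset\cA$ be the subrepresentation of those $\Phi$ for which every $\Phi(\cdot,g)$ is period-free. By \eqref{SA} it contains the period-free elements of $\cM(L)$. The next proof follows the unfolding of Maass and of Katok and Sarnak \cite{KS}.

\begin{prop}\label{perp}
If $F\in\cM(L)$ is orthogonal to $\cM^*(L)$, then $F$ is period-free.
\end{prop}

\begin{proof}
Put $g_j(\tau)=\int_{\Gamma_L\backslash\HH}F(z)\Theta_j(\tau,z)\,dz$. It has moderate growth. Its constant term comes from $X=0$ and from the isotropic vectors, and it vanishes because $F$ is cuspidal. So $g_j\in S_k$ by \eqref{lap}.

We claim that $F_{g_j}$ is cuspidal. Outside the exceptional case this is Proposition \ref{lift}. In that case we use a theorem of M\oe glin \cite{Mo}, extended to odd dimension by Jiang and Soudry \cite{JS}: if the theta lift of an irreducible cuspidal representation of an orthogonal group is non-zero and cuspidal, then lifting it back returns the original representation. Extend $F$ to an adelic cusp form on $\OO(V)$. Its lifts to the metaplectic group are cuspidal, for the reason just given. Applying the theorem to its irreducible components proves the claim.

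It follows that $\langle g_j,g_j\rangle$, which is a multiple of $\langle F_{g_j},F\rangle$, is zero.

Now let $q(X)=m>0$. Use the coordinates $z=z_0\cosh\rho+m^{-1/2}X\sinh\rho$ with $z_0\in\HH_X$. The integral $h(\rho)$ of $F$ over $z_0\in\Gamma_X\backslash\HH_X$ satisfies
\[
h''+n\tanh\rho\;h'+(n^2/4+r^2)h=0 .
\]
Thus $h=P_0h_0+P_1h_1$, where $h_0$ is the even solution with $h_0(0)=1$ and $h_1$ is the odd solution with $h_1'(0)=1$. The orbit of $X$ contributes to $g_j$ the term
\[
P_j(F,X)\,\tau_2^{1/2+j}\e(m\tau)\,\fe_X\int_\R(2\sqrt m\sinh\rho)^je^{-4\pi m\tau_2\sinh^2\rho}h_j(\rho)\cosh^n\rho\,d\rho .
\]
The integral is non-zero for large $\tau_2$. So the sum of $P_j(F,X)$ over the orbits with a given norm and class vanishes. Since $P_j(F,dX)=P_j(F,X)$ for $d\ge1$, induction on the norm shows that the sum over the primitive orbits vanishes too. By Lemma \ref{orbit}(b), this sum has at most one term.
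\end{proof}

\begin{lem}\label{dir}
Let $F\in\cM(L)$ be period-free, let $0\ne\lambda\in L'$, and let $\chi$ be a periodic function on $\Z$. Then $\sum_{d\ge1}\chi(d)A_F(d\lambda)\,d^{\,1-n/2-s}$ extends holomorphically to $\operatorname{Re}s>1/4$.
\end{lem}

\begin{proof}
For $a\in\Q$ put $X=(-a,\lambda,0)$, so that $\HH_X$ is given by $(\lambda,x)=a$. Let $\mathcal E(z,s')$ be the Eisenstein series of $\Gamma_X\backslash\HH_X$ formed from $y^{s'}$, with $s'=s+n-2$. A pole with $\operatorname{Re}s'>(n-1)/2$ is real and simple, and $s'(n-1-s')$ is then an $L^2$-eigenvalue. On a congruence quotient of hyperbolic $n$-space, such an eigenvalue has $s'=n-1$ or $s'\le n-1-25/32$. This is the theorem of Burger and Sarnak \cite{BS}, with the exponent $7/64$ of \cite{BB}. So the only pole with $\operatorname{Re}s>1/4$ is $s'=n-1$, and its residue is constant.

Integrate $\mathcal E$ against $F$ (for $j=0$) and against its normal derivative (for $j=1$). Since the periods vanish, both integrals are holomorphic for $\operatorname{Re}s>1/4$. They unfold to a nowhere vanishing gamma factor times
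\[
\sum_{c\in\Q^\times}\operatorname{sgn}(c)^j\,\e(ca)\,A_F(c\lambda)\,|c|^{1-n/2-s}.
\]
Here $c$ is confined to a cyclic group, on which the functions $\e(ca)$ span all periodic functions. A linear combination over $a$ and $j$ gives the lemma.
\end{proof}

\section{The local components}

In this section $p$ is a good prime, and $\pi$ is the component at $p$ of an irreducible summand of $\cA$. We omit the subscript $p$ from $W$, $L$ and $K$.

For $\lambda\in W$, let $J_\lambda$ be the largest quotient of $\pi$ on which $u(x)$ acts by $\psi((\lambda,x))$. A vector $v$ is zero in $J_\lambda$ if and only if $E(U)v=0$ for some neighbourhood $U$ of $\lambda$. For anisotropic $\lambda$, the group $H_\lambda=\SO(\lambda^\perp)\subset\SO(W)$ acts on $J_\lambda$. Let $H_\lambda^1$ be the kernel of its spinor norm.

\begin{dfn}
We call $\pi$ \emph{special} if $H^1_\lambda$ acts trivially on $J_\lambda$ for every anisotropic $\lambda$.
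\end{dfn}

\subsection{A dichotomy}
In this subsection and the next, $W$ has Witt index at least two. Let $\cH$ be the completion of $\pi$, and let $P$ be the maximal parabolic subgroup stabilizing the line through $(1,0,0)$.

The anisotropic vectors form finitely many open orbits under the Levi factor of $P$. By Mackey's imprimitivity theorem, the part of $\cH$ lying over them is the space of $L^2$-sections of an equivariant Hilbert bundle. Its fibre $\cH_\lambda$ is a unitary representation of $H_\lambda$. A vector $v\in\pi$ has a value $v(\lambda)\in\cH_\lambda$ whose norm is locally constant in $\lambda$. So evaluation embeds $J_\lambda$ in $\cH_\lambda$.

Call $h\in H_\lambda$ \emph{hyperbolic} if its powers tend to infinity in every simple factor of $H_\lambda$. For $n\ne5$ this just means that $h$ has an eigenvalue which is not a unit. An element $\diag(p^2,1,\dots,1,p^{-2})$ is hyperbolic for every $n$. By the Howe--Moore theorem, the powers of a hyperbolic element tend weakly to zero on the orthogonal complement of the $H_\lambda^1$-fixed vectors.

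\begin{prop}\label{dich}
(a) The cone $q=0$ has spectral measure zero in $\cH$.

(b) If $\pi$ is not special, then no $\cH_\lambda$ has a non-zero $H^1_\lambda$-fixed vector. In particular, a hyperbolic element has no eigenvector in $\cH_\lambda$.
\end{prop}

\begin{proof}
Write $L=\Z_pe\oplus L_0\oplus\Z_pe'$, with $e,e'$ isotropic and $(e,e')=1$. The space $W_0=L_0\otimes\Q_p$ is isotropic. Write $\lambda=be+\lambda_0+ae'$, so that $q(\lambda)=ab+q(\lambda_0)$.

The stabilizer of the plane spanned by $(1,0,0)$ and $e$ has Levi factor $\GL_2\times\SO(W_0)$. Its unipotent radical is a Heisenberg group with centre $u(\Q_pe)$. It is generated by $u(W_0)$ and the unipotent radical $N_e$ of the stabilizer of $e$ in $\SO(W)$. The group $u(\Q_pe')$ is a unipotent subgroup of $\SL_2\subset\GL_2$. This $\SL_2$ and $P$ generate $G(\Q_p)$.

By the Howe--Moore theorem, the centre $u(\Q_pe)$ has no fixed vector. The Stone--von Neumann theorem therefore gives
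\begin{equation}\label{SvN}
\cH=\int^\oplus_{a\in\Q_p^\times}L^2(W_0)\otimes\sigma_a ,
\end{equation}
where $L^2(W_0)$ is the Weil representation and $\sigma_a$ is a unitary representation of $\widetilde{\SL}_2\times\SO(W_0)$. We use the Schr\"odinger model in the variable $\lambda_0$. There $N_e$ acts by translations, $\SO(W_0)$ acts linearly, and $u(ce')$ acts by $\psi(-cq(\lambda_0)/a)$.

(a) The operator $1\otimes\sigma_a(u(ce'))$ is multiplication by $\psi(cq(\lambda)/a)$. So the part of $\cH$ over the cone consists of the vectors fixed by these operators. These are the vectors fixed by all of $1\otimes\sigma_a(\widetilde{\SL}_2)$, again by Howe--Moore. This subspace is thus stable under $\SL_2$ as well as under $P$, so it is $0$ or $\cH$. It is not $\cH$, because a non-zero Fourier coefficient gives a non-zero $J_\lambda$, and rational vectors of $W$ are anisotropic.

(b) Let $h=\diag(p^2,1,\dots,1,p^{-2})\in\SO(W_0)$. Every $\lambda$ with $a\ne0$ is uniquely $\nu\lambda'$, with $\nu\in N_e$ and $\lambda'\perp W_0$. Identifying $\cH_\lambda$ with $\cH_{\lambda'}$ by means of $\nu$ realizes \eqref{SvN}, with $\sigma_a=\int^\oplus\cH_{be+ae'}\,db$. Hence $1\otimes\sigma_a(h)$ acts on $\cH_\lambda$ as the hyperbolic element $\nu h\nu^{-1}\in H_\lambda^1$. Its fixed vectors are therefore the sections whose value at $\lambda$ is fixed by $H^1_\lambda$, for almost every $\lambda$.

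This space of sections is visibly stable under $P$. It is stable under $\SL_2$, which commutes with $1\otimes\sigma_a(h)$. So it is $0$ or $\cH$, and in the second case $\pi$ is special.
\end{proof}

\subsection{The spherical vector}
From now on $\pi$ has a $K$-fixed unit vector $v$. By Lemma \ref{orbit}(a), the vanishing of $v$ in $J_\lambda$ for primitive $\lambda\in L$ depends only on $q(\lambda)$.

\begin{lem}\label{nonv}
(a) There are primitive anisotropic $\lambda\in L$, with $q(\lambda)$ arbitrarily close to $0$, such that $v(\lambda)\ne0$.

(b) If $n$ is even, then $v(\lambda)\ne0$ for some $\lambda\in L$ of unit norm.

(c) If $n=4$ and $\pi$ is not special, then $v(\lambda)\ne0$ for every primitive anisotropic $\lambda\in L$.
\end{lem}

\begin{proof}
We use the smooth form of \eqref{SvN} at $a=1$. The largest quotient of $\pi$ on which $u(ce)$ acts by $\psi(c)$ is $C_c^\infty(W_0)\otimes\sigma$. Here $\sigma$ is a smooth representation of $\widetilde{\SL}_2\times\SO(W_0)$, and the cover is not needed when $n$ is even. The image of $v$ is $1_{L_0}\otimes v_\sigma$, where $v_\sigma$ is fixed by $\SL_2(\Z_p)$. Moreover $J_{be+e'}$ is the largest quotient $\sigma_{(b)}$ of $\sigma$ on which $u(ce')$ acts by $\psi(bc)$, and $v$ corresponds to $v_\sigma$.

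(a) If $v_\sigma=0$, then $v$ is zero in $J_\lambda$ for all primitive $\lambda$. It is then fixed by $u(p^{-1}L)$, contrary to \eqref{trace} and \eqref{HM}. So $v_\sigma\ne0$. A non-zero spherical vector has non-zero image in the Jacquet module $\sigma_{(0)}=J_{e'}$. Thus $E(U)v\ne0$ for every neighbourhood $U$ of $e'$. Now apply Proposition \ref{dich}(a).

(b) Otherwise $v_\sigma$ is fixed by $u(p^{-1}e')$ and by $\SL_2(\Z_p)$, hence by $\SL_2(\Q_p)$. It is then zero in $\sigma_{(b)}$ for all $b\ne0$, contrary to (a).

(c) Suppose that $v_\sigma$ is zero in $\sigma_{(b)}$ for some $0\ne b\in\Z_p$. We first show that a non-zero element of the spherical Hecke algebra of $\SL_2$ kills $v_\sigma$. If none did, every irreducible unramified representation would be a quotient of the module generated by $v_\sigma$. But for all except finitely many of these, the spherical vector has non-zero $b$-th Whittaker coefficient.

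Let $s=\diag(p,p^{-1})\in\SL_2$. By the Satake transform, a non-zero Laurent polynomial in $s$ kills $v$ in $J_{e'}$. So the vectors $s^iv$, $i\in\Z$, span a finite-dimensional subspace of $J_{e'}$. The unipotent group $N_{e'}\subset\SO(W)$ acts on $J_{e'}$, and an open subgroup of it fixes this subspace. As $s$ or $s^{-1}$ contracts $N_{e'}$, the whole group fixes $v$ in $J_{e'}$.

The $N_{e'}$-fixed vectors of $J_{e'}$ inject into its $N_{e'}$-coinvariants. These form the Whittaker quotient of a Jacquet module of $\pi$, for the Levi subgroup $\GL_2\times\SO(W_0)=\GL_2\times\GL_1$. That module has finite length, so its Whittaker quotient has finite dimension. Hence $Q(h)v=0$ in $J_{e'}$ for some polynomial $Q\ne0$, where $h=\diag(p^2,p^{-2})\in\SO(W_0)$.

The same relation then holds in $J_{b'e+e'}$ for all small $b'$. Proposition \ref{dich}(b) gives $v(b'e+e')=0$ for all small $b'\ne0$. This contradicts (a).
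\end{proof}

For unimodular lattices $L_1,L_2\subset W$, let $\Omega(L_1,L_2)$ be the set of vectors which are primitive in both.

\begin{prop}\label{indep}
Suppose that $n\ne5$, that $\pi$ is not special and that $L_1\ne L_2$. Put $\Omega=\Omega(L_1,L_2)$. Then $E(\Omega)v[L_1]$ and $E(\Omega)v[L_2]$ are linearly independent.
\end{prop}

\begin{proof}
Let $m\ge2$ be the Witt index. By the theory of elementary divisors,
\[
L_1=\bigoplus_{i=1}^m(\Z_pe_i+\Z_pe_i')\oplus L_{\mathrm{an}},\qquad L_2=gL_1 .
\]
Here the $e_i,e_i'$ are hyperbolic pairs, $ge_i=p^{a_i}e_i$ and $ge_i'=p^{-a_i}e_i'$, and $g$ is trivial on the anisotropic lattice $L_{\mathrm{an}}$. All $a_i\ge0$, and $a_1>0$.

Suppose that we find an anisotropic $\lambda\in\Omega$ with $v[L_1](\lambda)\ne0$, and a hyperbolic $h\in H_\lambda$ with $hL_1=L_2$. Then $v[L_2](\lambda)=h\,v[L_1](\lambda)$, and Proposition \ref{dich}(b) gives the independence. We do this in the first two cases.

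\textbf{Case 1:} $m\ge3$. Take $\lambda=p^{a_2}e_2+ce_2'+e_3'$ with $0\ne c\in\Z_p$. It lies in $\Omega$ and has norm $p^{a_2}c$. By Lemma \ref{nonv}(a), we can choose $c$ so that $v[L_1](\lambda)\ne0$. Apply Lemma \ref{orbit}(a) to the sum of the second and third planes. It gives $k\in\SO(L_1)$, acting only on these planes, with $k\lambda=g^{-1}\lambda$. Then $h=gk$ fixes $\lambda$ and has the eigenvalue $p^{a_1}$.

\textbf{Case 2:} $m=2$ and $n=6$. The binary lattice $L_{\mathrm{an}}$ represents all units. By Lemma \ref{nonv}(b), we can take $\lambda\in L_{\mathrm{an}}$ of unit norm and $h=g$.

\textbf{Case 3:} $n=4$. Suppose that the two vectors are dependent. The same is then true for every pair $(kL_1,kL_2)$ with $k\in\SO(W)$. We claim that it is true for $k\in\OO(W)$.

Let $\delta\in\OO(L)$ have determinant $-1$. In the split group $\SO(6)$, the Cartan decomposition gives $\delta x\delta^{-1}\in Kx^{-1}K$. So $xv\mapsto\delta x\delta^{-1}v$ extends to an antilinear isometry of $\pi$. As $\Omega=-\Omega$, this isometry sends $E(\Omega)v[L_i]$ to $E(\delta\Omega)v[\delta L_i]$. The claim follows.

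Take $\lambda=p^{a_2}e_2+e_2'\in\Omega$. Let $h\in\OO(W)$ agree with $g$ on the first plane and exchange $p^{a_2}e_2$ with $e_2'$. Then $h\lambda=\lambda$ and $hL_1=L_2$. The values at $\lambda$ of $v[L_1]$, $v[hL_1]$ and $v[h^2L_1]$ are non-zero by Lemma \ref{nonv}(c), and they are proportional by the claim. So the hyperbolic element $h^2$ has an eigenvector in $\cH_\lambda$, which is impossible.
\end{proof}

\subsection{From a symmetry to the Maass relations}
Here $p$ is odd and the Witt index is arbitrary. The identity $\Sigma_1=\Sigma_2$ below is a local analogue of the symmetries of Heim and Murase \cite{HeM}. Euler factors of the shape \eqref{euler} occur in Sugano's work \cite{Su}.

\begin{prop}\label{local}
Suppose that $E(\Omega)v[L_2]=\epsilon E(\Omega)v[L_1]$ for a pair of neighbours $L_1,L_2$, where $\Omega=\Omega(L_1,L_2)$ and $\epsilon=\pm1$. Let $\lambda\in L$ have unit norm. Then $t(p^k)v=\epsilon^kp^{-k}B(p^k)\,v$ in $J_\lambda$ for $k\ge0$, where
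\begin{equation}\label{euler}
\sum_{k\ge0}B(p^k)Y^k=\frac{1+\kappa_pY}{(1-Y)(1-\beta_p'Y+p^{2-n}Y^2)} .
\end{equation}
Here $\kappa_p=O(1/p)$ and $\beta_p'=\beta_p+O(1/p)$, with $-1\le\beta_p\le3$. The implied constants depend only on $n$.
\end{prop}

\begin{proof}
Twisting $\pi$ by $\epsilon^{\operatorname{ord}\sn}$, we may assume that $\epsilon=1$. By transitivity, the hypothesis holds for every pair of neighbours.

Put $\Lambda=L_1\cap L_2$ and $M_0=p\Z_p\oplus\Lambda\oplus\Z_p$. The quadratic space $M_0'/M_0$ is a sum of two hyperbolic planes over $\mathbb F_p$. The unimodular lattices containing $M_0$ correspond to its totally isotropic planes. So they form two families of $p+1$ lattices, and any two from different families are neighbours. One family consists of $\Z_p\oplus L_1\oplus\Z_p$ and the $p$ translates of $p\Z_p\oplus L_2\oplus p^{-1}\Z_p$ by $u(p\Lambda')$. The other is obtained by exchanging $L_1$ and $L_2$. The sums of the corresponding translates of $v$ are
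\[
\Sigma_1=v[L_1]+p\,t(p)E(\Lambda)v[L_2],\qquad \Sigma_2=v[L_2]+p\,t(p)E(\Lambda)v[L_1].
\]

Let $D=\Sigma_1-\Sigma_2$. Since $\Lambda\setminus\Omega=pL_1\cup pL_2$, the hypothesis gives $D=E(L_1\cup L_2)D$. Hence $D$ is fixed by $u(\Lambda)$. The lattice $\Lambda$ contains a vector $x$ of unit norm. The element $\iota_{p,x}$ preserves $M_0$, so it sends $D$ to $\pm D$. Therefore $\iota_{p,x}u(x)D=\pm D$. By \eqref{trace} and \eqref{HM}, $D=0$.

Put $\omega=\langle t(p)v,v\rangle$, so that $T_pv=\delta_p\omega v$. We have $(p+1)^2\omega=\langle\Sigma_1,\Sigma_2\rangle\ge0$. Together with \eqref{Oh}, this shows that $\beta_p=p\omega-1$ lies in $[-1,3]$.

Take $L_1=L$. Let $b_k$ and $b_k(L_2)$ be the images of $t(p^k)v$ and $t(p^k)v[L_2]$ in $J_\lambda$. Then $b_{-1}=0$. Also $b_0(L_2)$ equals $b_0$ if $\lambda\in L_2$, and is zero otherwise. For $k\ge1$ we have $p^k\lambda\in\Lambda$, and the relation $t(p^{k-1})D=0$ gives
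\[
b_k(L_2)-b_k=p^{-1}\big(b_{k-1}(L_2)-b_{k-1}\big).
\]
So $b_k(L_2)=b_k$ if $\lambda\in L_2$, and $b_k(L_2)=b_k-p^{-k}b_0$ otherwise. The neighbours containing $\lambda$ correspond to the isotropic lines orthogonal to $\lambda$. Their number $\nu'$ is $O(p^{n-3})$. Applying $t(p^k)$ to \eqref{Tp}, we get for $k\ge0$
\[
\delta_p\omega\,b_k=p^nb_{k+1}+p\nu_pb_k-p^{1-k}(\nu_p-\nu')b_0+b_{k-1}.
\]
This recurrence is \eqref{euler}, with $\kappa_p=p^{2-n}(\nu_p-\nu')-1$ and $\beta_p'=p^{1-n}\delta_p\omega-p^{2-n}\nu_p$.
\end{proof}

\section{Main Theorems}

\subsection{Period-free representations are nowhere special}

\begin{prop}\label{key}
Let $\pi\subset\cA_0$ be irreducible with $\pi^K\ne0$. Let $p_0$ be a good prime at which $W$ has Witt index at least two. Then $\pi_{p_0}$ is not special.
\end{prop}

\begin{proof}
Suppose that it is special.

\textbf{Step 1: invariance at all primes.} Let $0\ne\lambda\in W$ and $\Phi\in\pi$. The function $h\mapsto A_{h\Phi}(\lambda)$ on $\Spin(\lambda^\perp)(\Af)$ is locally constant. It is left invariant under the rational points by \eqref{rules}, and under $\Spin(\lambda^\perp)(\Q_{p_0})$ by assumption. As $\lambda^\perp$ is isotropic at $p_0$, strong approximation shows that it is constant. Consequently, for $h\in H_\lambda(\Af)$, the number $A_{h\Phi}(\lambda)$ depends only on $\sn(h)$ modulo $\Q_{>0}$.

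Fix $0\ne\Phi\in\pi^K$, and $\lambda_0\in L'$ with $A_\Phi(\lambda_0)\ne0$. Let $N$ be a multiple of $2\det L$ such that $q(\lambda_0)$ is a unit at all $p\nmid N$. Write $\Phi=\Phi_N\otimes\bigotimes_{p\nmid N}v_p$. For $p\nmid N$ and any $\lambda$, the lattice $L_p\cap\lambda^\perp$ contains a unimodular lattice of rank $n-2\ge2$. So $H_\lambda\cap K_p$ has all units as spinor norms, and
\begin{equation}\label{inv}
A_{h\Phi}(\lambda)\ \text{ depends only on }\sn(h)\text{ modulo }\ \Q_{>0}\textstyle\prod_{p\nmid N}\Z_p^\times .
\end{equation}

\textbf{Step 2: the local symmetries.} For $d\ge1$ prime to $N$, choose $k_d\in\prod_{\ell\mid N}H_{\lambda_0}(\Q_\ell)$ with spinor norm $d$ at each $\ell\mid N$. Put $\chi(d)=A_{k_d\Phi}(\lambda_0)/A_\Phi(\lambda_0)$. This depends only on the class of $d$ modulo squares in $\prod_{\ell\mid N}\Z_\ell^\times$.

Let $p\nmid N$, let $L_1$ be a neighbour of $L_p$, and put $\Omega=\Omega(L_p,L_1)$. Choose a compact open subgroup $K'\subset\prod_{\ell\mid N}\SO(W_\ell)$ fixing $\Phi$ and $k_p\Phi$. Let $U$ be the compact open set $\big(\prod_{\ell\mid N}\Z_\ell^\times\big)K'\lambda_0$.

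Let $\lambda\in W$ lie in both $U$ and $\Omega$. Some $K'$-conjugate of $k_p$ fixes $\lambda$, and it acts on $\Phi$ as $k_p$ does. By Lemma \ref{orbit}(a), there is $h_p\in H_\lambda(\Q_p)$ with $h_pL_p=L_1$. Its spinor norm has odd order. So \eqref{inv} gives $A_{\Phi[L_1]}(\lambda)=A_{k_p\Phi}(\lambda)$.

The vector $E(U)E(\Omega)(\Phi[L_1]-k_p\Phi)\in\cA^\circ$ therefore has no non-zero coefficient, and it vanishes. Apply to its factor at $N$ the functional which sends $\Psi_N$ to the $\lambda_0$-th coefficient of $\Psi_N\otimes\bigotimes_{\ell\nmid N} v_\ell$. The result is
\begin{equation}\label{sym}
E(\Omega)v_p[L_1]=\chi(p)E(\Omega)v_p .
\end{equation}
Now take distinct primes $p,p'\nmid N$, take $\lambda=\lambda_0$, and use neighbours containing $\lambda_0$. By \eqref{inv} and \eqref{sym},
\[
\chi(pp')A_\Phi(\lambda_0)=A_{h_ph_{p'}\Phi}(\lambda_0)=\chi(p)\chi(p')A_\Phi(\lambda_0).
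\]
Every class contains infinitely many primes. So $\chi$ is a Dirichlet character with $\chi^2=1$.

\textbf{Step 3: positivity.} By \eqref{sym}, Proposition \ref{local} applies at every $p\nmid N$. Together with \eqref{rules}, it gives
\[
A_\Phi(d\lambda_0)=\chi(d)\,d^{\,n/2-1}B(d)\,A_\Phi(\lambda_0)\qquad\text{for }(d,N)=1,
\]
where $B$ is multiplicative with Euler factors \eqref{euler}. Enlarge $N$ so that all remaining primes are large. By Lemma \ref{dir}, $\sum_{(d,N)=1}B(d)d^{-s}$ is holomorphic for $\operatorname{Re}s>1/4$. So is
\[
Z(s)=\prod_{p\nmid N}\frac1{(1-p^{-s})(1-\beta_pp^{-s})},
\]
since in this region the ratio of the two Euler factors is $1+O(p^{-1-\operatorname{Re}s})$.

The coefficient of $Z$ at $p^k$ is $1+\beta_p+\dots+\beta_p^k$. This is non-negative because $\beta_p\ge-1$. By Landau's theorem, the Dirichlet series $Z(s)$ converges at $s=1/2$. But its coefficient at $p^2$ is at least $3/4$, and $\sum1/p$ diverges. This is a contradiction.
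\end{proof}

\subsection{One symmetry}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S$ be the set of primes with $\gamma L_p\ne L_p$. It is finite and non-empty, and it consists of good primes. The assumption on $n$ ensures that $W$ has Witt index at least two at each of them. Define $F'\in\cM(\gamma L)$ by $F'(z(x,y))=F(z(\gamma^{-1}x,y))$. Put $\Omega_p=\Omega(L_p,\gamma L_p)$ and
\[
\Psi=\prod_{p\in S}E(\Omega_p)\,(F-F')\in\cA^\circ .
\]
This vector is fixed by $K_p$ for all $p\notin S$.

The form $F$ is not a lift, so by Proposition \ref{perp} it is not orthogonal to $\cA_0$. Choose an irreducible $\pi\subset\cA_0$ to which $F$ has non-zero projection. The projection of $\Psi$ to $\pi$ has the form
\[
\Phi^S\otimes\bigotimes_{p\in S}E(\Omega_p)v_p[L_p]\;-\;\Phi'^{\,S}\otimes\bigotimes_{p\in S}E(\Omega_p)v_p[\gamma L_p],\qquad\Phi^S\ne0 .
\]
By Propositions \ref{key} and \ref{indep}, the two tensors over $S$ are linearly independent. Hence $\Psi\ne0$, and Proposition \ref{prim} applies to it. The value of $1_{\mathcal P}A_\Psi$ at $\gamma\lambda$ is $A_F(\gamma\lambda)-A_F(\lambda)$ if $\lambda$ and $\gamma\lambda$ are primitive in $L'$, and it is zero otherwise.
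\end{proof}

\subsection{The distance to the Maass space}

\begin{proof}[Proof of Theorem \ref{C}]
We have $A_{F^*}^{\av}=A_{F^*}$. In view of \eqref{RS}, both assertions follow if we show that $\cN_R(A_F^{\av})\to0$ when $F$ is orthogonal to $\cM^*(L)$. Such an $F$ lies in $\cA_0$, by Proposition \ref{perp}.

Extend $A_F^{\av}$ by zero outside $L'$, and take any sequence $R\to\infty$. The space $\cA^\circ$ has countable dimension. So along a subsequence the limit
\[
\mathcal L(\Phi)=\lim R^{-n/2}\sum_{q(\lambda)\le R}A_\Phi(\lambda)\,\overline{A_F^{\av}(\lambda)}
\]
exists for all $\Phi\in\cA^\circ$, and $|\mathcal L(\Phi)|\le c_0\|F\|\|\Phi\|$ by \eqref{RS}. Averaging over types is an orthogonal projection, so $\mathcal L(F)=\lim\cN_R(A_F^{\av})$. It therefore suffices to show that $\mathcal L$ vanishes on $\pi^K$ for each irreducible $\pi\subset\cA_0$.

Choose a good prime $p$ at which $W$ has Witt index at least two. Write a non-zero vector of $\pi^K$ as $v_p\otimes\Phi^p$. By the Riesz theorem, there is a $t(\Z_p^\times)$-fixed vector $\xi$ in the completion $\cH$ of $\pi_p$ such that $\mathcal L(w\otimes\Phi^p)=\langle w,\xi\rangle$ for all $t(\Z_p^\times)$-fixed $w\in\pi_p$.

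Let $\Gamma'$ be the group of elements of $\SO(W)(\Q)$ which lie in $K_\ell$ for all $\ell\ne p$. It is a cocompact lattice in $\SO(W_p)$, and it fixes $\Phi^p$. Let $i\ge0$, $\Omega=p^iL_p\setminus p^{i+1}L_p$ and $\gamma\in\Gamma'$. If $\lambda\in L'$, and both $\lambda$ and $\gamma\lambda$ lie in $\Omega$, then these vectors have the same type. The substitution $\lambda\mapsto\gamma\lambda$ in the definition of $\mathcal L$ now gives
\[
\langle E(\Omega\cap\gamma\Omega)\gamma w,\xi\rangle=\langle E(\gamma^{-1}\Omega\cap\Omega)w,\xi\rangle .
\]
Equivalently,
\begin{equation}\label{xi}
E(\Omega\cap\gamma\Omega)(\gamma\xi-\xi)=0 .
\end{equation}

By Proposition \ref{dich}(a), $\xi$ is a section of the bundle $(\cH_\lambda)$. Since it is fixed by $t(\Z_p^\times)$, it restricts to a measurable section on each quadric $q=c\neq0$. Fix an anisotropic $\lambda\in W_p$. On the open set $Y=\{g\in\SO(W_p):g\lambda\in\Omega\}$ define
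\[
\varphi(g)=g^{-1}\xi(g\lambda)\in\cH_\lambda .
\]
Then $\varphi(gh)=h^{-1}\varphi(g)$ for $h\in H_\lambda$. By \eqref{xi}, $\varphi$ descends almost everywhere to the image of $Y$ in $\Gamma'\backslash\SO(W_p)$. This image carries a finite $H_\lambda$-invariant measure.

Let $h\in H_\lambda$ be hyperbolic. By Poincar\'e recurrence, for almost every $g$ a subsequence of $h^{-m}\varphi(g)$, $m\ge1$, converges to $\varphi(g)$ in norm. By Propositions \ref{key} and \ref{dich}(b), the whole sequence tends weakly to zero. So $\varphi=0$ almost everywhere.

This holds for all $\lambda$ and $i$, so $E(L_p)\xi=0$. Since $v_p=E(L_p)v_p$, we conclude that $\mathcal L(v_p\otimes\Phi^p)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Lifts satisfy the condition by \eqref{coef}. If $F$ satisfies it, then so does $F_1=F-F^*$. Thus $A_{F_1}=A_{F_1}^{\av}$ on primitive vectors. Theorem \ref{C} gives $\cN_R(A_{F_1}^{\av})\to0$, and Proposition \ref{prim} with $S=\emptyset$ forces $F_1=0$.
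\end{proof}

\section{Final Result}

We return to the Hurwitz order. Take $L=\cO$ with the reduced norm. Then $\det L=4$ and $L'=(1+i)^{-1}\cO$. The Fourier expansion of \cite{MNP,Wa} agrees with ours under $\beta=2\bar\lambda$. The set $\Sp$ corresponds to the vectors of $L'\setminus L$ which are primitive at all odd primes. Every isometry preserves $L\otimes\Z_2$, since this is the set of elements of integral norm.

\begin{lem}\label{group}
The image of $\GL_2(\cO)$ in the isometry group of $\HH$ contains $\Gamma_L$.
\end{lem}

\begin{proof}
The image contains $u(L)$, the inversion $\iota_{1,1}$, and the maps $x\mapsto\varepsilon x\varepsilon'$ with $\varepsilon,\varepsilon'\in\cO^\times$. The first two lie in $\Gamma_L$.

Let $(a,w,b)\in M$ be isotropic with $b\ne0$. Using $u(L)$ we can make $q(w/b)\le1/2$. Then $|a|\le|b|/2$, and $\iota_{1,1}$ decreases $|b|$. After finitely many steps $b=0$, and so $w=0$. Thus any element of $\Gamma_L$ can be modified to fix $(1,0,0)$. After a further translation it lies in $\SO(L)$ and acts trivially on $L'/L$.

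As $L$ is the root lattice $D_4$, such an element is a product of an even number of reflections $x\mapsto-\varepsilon\bar x\varepsilon$ with $\varepsilon\in\cO^\times$. So it has the form $x\mapsto\varepsilon x\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Formula \eqref{mnp} shows that (1) implies (2). Clearly (2) implies (3).

Assume (3). By Lemma \ref{group}, $F\in\cM(L)$. In the proof of Theorem \ref{B} we may apply Proposition \ref{prim} with $\Lambda_2=L\otimes\Z_2$, whose dual contains vectors of non-integral norm. This restricts the sum to $\beta,\gamma\beta\in\Sp$. Hence $F=F_{f_0}+F_{f_1}$ with $f_j\in S_{2-j}$.

The components of $f_1$ are odd in $\mu$, and $L'/L$ has exponent two. So $f_1=0$. Left multiplication by a unit of order three preserves $F$ and permutes the three non-zero classes cyclically. After averaging, $f_0$ takes values in the plane $\mathcal U$ spanned by $\fe_0$ and $\sum_\mu\fe_\mu$.

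The representation $\rho_L$ factors through $\SL_2(\mathbb F_2)$, and $\Gamma(2)$ has no holomorphic cusp form of weight two. So $f_0$ is obtained by the raising operator from a $\mathcal U$-valued cusp form $f^\sharp$ of weight zero. The coefficients of positive index of $f_0$ and $f^\sharp$ agree up to one non-zero constant.

The plane $\mathcal U$ is irreducible, and $\Gamma_0(2)$ fixes $\fe_0$. By Schur's lemma,
\[
f^\sharp(\tau)=\sum_{g\in\Gamma_0(2)\backslash\SL_2(\Z)}f(g\tau)\,\rho_L(g)^{-1}\fe_0 ,
\]
where $f$ is a multiple of the $\fe_0$-component of $f^\sharp$. This is the passage from scalar to vector-valued forms used in \cite{NPW}. The form $f$ is a Maass cusp form for $\Gamma_0(2)$. By linearity we may suppose that $f(-1/2\tau)=\epsilon f(\tau)$.

Take the representatives $1$, $S$ and $ST$, where $S,T$ are the usual generators of $\SL_2(\Z)$. We have $\rho_L(S)^{-1}\fe_0=-\frac12\sum_\mu\fe_\mu$ and $f(S\tau)=\epsilon f(\tau/2)$. So if $f$ has coefficients $c(N)$, the coefficient of $f^\sharp$ at $(\mu,m)$, for $m\in q(\mu)+\Z$, is $1_{\mu=0}\,c(m)-\epsilon c(2m)$. By \eqref{coef}, $A(\beta)$ is a constant multiple of
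\[
|\beta|\Big(\sum_{\lambda/d\in L'}c\Big(\frac{|\beta|^2}{2d^2}\Big)-\epsilon\sum_{\lambda/d\in L}c\Big(\frac{|\beta|^2}{4d^2}\Big)\Big).
\]
Now $\lambda/2^i$ lies in $L'$ exactly when $2i\le u$, and in $L$ exactly when $2i+1\le u$. The two sums are therefore the terms with $t$ even and with $t$ odd in \eqref{mnp}, for the Atkin--Lehner eigenform $f(-\bar\tau)$. This proves (1).
\end{proof}

\end{document}
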